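# Which ultracategories are categories of models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an ultracategory is the category of models of a coherent theory in continuous logic if and only if it satisfies three intrinsic axioms: a Löwenheim–Skolem condition, descent along ultrapowers, and splitting of ultra-idempotents. The main step is a Urysohn lemma for ultracategories, which constructs metric sorts from the abstract ultraproducts alone.

## 1. The problem and the results

### 1.1 Definitions

Families indexed by an ultrafilter need only be defined almost everywhere, and are identified if they agree almost everywhere. An *ultrafamily* $(M_i)_\mu$ in a locally small category $\mathcal M$ is a family of objects together with an ultrafilter $\mu$ on its index set. A morphism $(\varphi,f):(N_j)_\nu\to(M_i)_\mu$ consists of a map of index sets with $\varphi_*\mu=\nu$ and morphisms $f_i:N_{\varphi(i)}\to M_i$. The ultrafilter $\mu\cdot\nu_i$ on $\coprod_i J_i$ contains $X$ when $X\cap J_i\in\nu_i$ for $\mu$-almost all $i$.

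An *ultracategory* is a category $\mathcal M$ with a functor $\prod$ from ultrafamilies to $\mathcal M$ and natural isomorphisms
$$\textstyle\prod_1M\cong M,\qquad \prod_{\mu\cdot\nu_i}M_{ij}\cong\prod_\mu\prod_{\nu_i}M_{ij}$$
satisfying the unit and associativity laws. In other words, it is a pseudoalgebra for the Garner–Rosolini ultracompletion pseudomonad. These are Lurie's ultracategories [L] with invertible associator, a property that categories of models always have [H2]. We treat the displayed isomorphisms as identities.

Write $\varphi^*=\prod(\varphi,\mathrm{id})$ for *reindexing*, $M^U$ for an ultrapower, and $\delta=\delta_M:M\to M^U$ for the diagonal. By naturality, reindexing the inner or outer variable of an iterated ultraproduct is a reindexing of the total ultraproduct. A morphism $h:N\to M$ is *pure* if $gh=\delta_N$ for some $U$ and some $g:M\to N^U$.

We use many-sorted continuous logic [BBHU]. Sorts are complete metric spaces of diameter at most $1$. They may be empty, and $\inf\emptyset=1$. A *homomorphism* is a map that does not increase the value of any atomic formula. *Positive formulas* are built from atomic ones by nondecreasing continuous connectives and $\inf$. A *coherent continuous theory* $T$ is a set of axioms $\forall x\,(\psi(x)\le\phi(x))$ with $\phi,\psi$ positive. Its models and their homomorphisms form an ultracategory $\mathrm{Mod}(T)$. Ordinary coherent logic is the $\{0,1\}$-valued case, with $0$ meaning true.

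### 1.2 Previous results

Makkai [Mk] and Lurie [L] recover a coherent theory from its ultracategory of models. There are analogues for continuous first-order logic [Al, AH] and for toposes with enough points [S, H3, GMT]. All these results start from a theory, and they leave open the representation problem: *which abstract ultracategories are categories of models?*

Small ultracategories with only identity morphisms are compact Hausdorff spaces, by theorems of Manes and Lurie [L, Theorem 3.1.5]. Hamad [H1] showed that many categories of metric structures have only constant left ultrafunctors to sets, so sets cannot serve as sorts in general.

The strongest general representation theorem I know is due to Saadia and Yuksel [SY]. A virtual ultracategory is a class of points of a topos if and only if it is taut, bounded, and has enough sheaves. The last two conditions are hypotheses on set-valued functors. In particular, "enough sheaves" postulates that functors separating morphisms exist, and it can fail.

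### 1.3 New results

Consider the following axioms.

* **(A1) Löwenheim–Skolem.** $\mathcal M$ is accessible, and $\prod$ satisfies the solution set condition. That is, for each object $A$ there is a set of morphisms $A\to\prod_\nu B_s$ such that every morphism $A\to\prod_\mu M_i$ is one of them followed by some $\prod(\varphi,f)$.
* **(A2) Descent.** Each $\delta_M:M\to M^U$ is an equalizer of $\delta_{M^U},(\delta_M)^U:M^U\rightrightarrows(M^U)^U$.
* **(A3) Splitting.** If $e:M\to M^U$ satisfies $e^Ue=(\delta_M)^Ue$, there are $h:N\to M$ and $g:M\to N^U$ with $gh=\delta_N$ and $h^Ug=e$.

For principal $U$, (A3) says that idempotents split.

**Theorem A.** *An ultracategory is equivalent, as an ultracategory, to $\mathrm{Mod}(T)$ for some coherent continuous theory $T$ if and only if it satisfies (A1)–(A3).*

No sorts or separating functors are assumed. They are supplied by the next theorem. A *metric ultrafunctor* is an ultraproduct-preserving functor to the category of complete metric spaces of diameter at most $1$ and nonexpanding maps (see §3).

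**Theorem B (Urysohn lemma for ultracategories).** *If $\mathcal M$ satisfies (A1) and all diagonals $\delta_M$ are monic, then $\mathcal M$ has a jointly faithful set of metric ultrafunctors.*

In §8 we deduce an intrinsic characterization for full continuous first-order logic with elementary embeddings. We also obtain a criterion for Makkai's two-valued setting. That criterion needs an additional separation hypothesis, just as Stone spaces need one among compact Hausdorff spaces.

### 1.4 Sources of the method

The key idea comes from Saadia and Tarantino [ST]: merge all ultrafilter-indexed arrows out of a point into a single neighbourhood *filter*, and regard tautness as descent. We use the merged filter to attach a compact neighbourhood to a functor (§4). We then cut a metric sort out of the resulting tower (§5).

The cutting is inspired by Michael's compact-valued selection theorem [Mi], by Birkhoff–Kakutani metrization, and by Ben Yaacov's definable metrics and cone-shaped sorts [B1, B2]. The principle that faithfulness gives fullness under tautness, and the role of retracts up to ultrapowers, appear for toposes in [SY].

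## 2. Descent is tautness

**Lemma 2.1.** *If $\varphi_*\mu=\nu$, there are an ultrafilter $U$ and a map $\psi$ with $\psi_*(U\cdot\nu)=\mu$ such that $\varphi\psi$ is the second projection. Hence $\psi^*\varphi^*=\delta$.*

*Proof.* Shrink the index sets so that $\varphi:I\to J$ is a total surjection. For $X\in\mu$, let $E_X$ be the set of sections $s:J\to I$ of $\varphi$ with $s^{-1}X\in\nu$. It is nonempty because $\varphi(X)\in\nu$, and $E_X\cap E_Y=E_{X\cap Y}$. Take an ultrafilter $U$ containing every $E_X$, and put $\psi(s,j)=s(j)$. ∎

An ultracategory is *taut* [SY, ST] if each $\varphi^*$ is the joint equalizer of all pairs $\psi_1^*,\psi_2^*$ with $\varphi\psi_1=\varphi\psi_2$.

**Proposition 2.2.** *(A2) is equivalent to tautness.*

*Proof.* Assume (A2). By Lemma 2.1 all reindexings are monic. Suppose $u$ equalizes all the pairs belonging to $\varphi$, and take $\psi$ as in the lemma. The two composites $U\cdot U\cdot\nu\rightrightarrows U\cdot\nu\to\mu$ agree after $\varphi$. So (A2) gives $v$ with $\psi^*u=\delta v=\psi^*\varphi^*v$, and then $u=\varphi^*v$.

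Assume tautness, and let $u:A\to M^U$ equalize the pair in (A2). Given $\psi_1,\psi_2:V\to U$, reindex this equality along $\psi_k\times\mathrm{id}:V\cdot U\to U\cdot U$. It shows that the reindexing of $\psi_k^*u$ along $V\cdot U\to V$ is independent of $k$. Reindexings are monic, so $\psi_1^*u=\psi_2^*u$. Thus $u$ factors uniquely through $\delta_M$. ∎

## 3. Compact functors and their types

In this section $\mathcal M$ is an accessible ultracategory. For a functor $P:\mathcal M\to\mathrm{Set}$, write $fx$ for $P(f)(x)$.

A *compact functor* (a set-valued right ultrafunctor in [L]) is a functor $P$ together with maps $\lim_\mu:\prod_\mu P(M_i)\to P(\prod_\mu M_i)$ such that
$$\textstyle\prod(\varphi,f)\,(\lim_\nu x_j)=\lim_\mu f_ix_{\varphi(i)},\qquad \lim_1x=x,\qquad \lim_{\mu\cdot\nu_i}x_{ij}=\lim_\mu\lim_{\nu_i}x_{ij}.\tag{1}$$
In particular, $\delta x=\lim_Ux$. Finite products and finite coproducts of compact functors are compact functors.

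A metric ultrafunctor is a functor to complete metric spaces of diameter at most $1$ and nonexpanding maps, with such a structure, for which every $\lim_\mu$ is surjective and $d(\lim x_i,\lim y_i)=\lim_\mu d(x_i,y_i)$.

Call $P$ *set-generated* if all its elements are images, under morphisms, of members of one set of elements. Call it *separated* if each $P(\delta)$ is injective.

For $x\in P(M)$ and $y\in P(N)$, write $x\le y$ if $fx=\delta y$ for some $f:M\to N^U$. This is a preorder: if also $gy=\delta z$, then $g^Ufx=\delta\delta z$. Write $\equiv$ for the associated equivalence relation, and call its classes *types*. We always have $x\le fx$ and $x\equiv\delta x$.

**Lemma 3.1.**

(a) *If $\varphi_*\mu=\nu$, then $\lim_\mu x_{\varphi(i)}\equiv\lim_\nu x_j$.*

(b) *If $x_i\le y_i$ for all $i$, then $\lim_\mu x_i\le\lim_\mu y_i$.*

*Proof.* The maps $\varphi^*$ and $\psi^*$ of Lemma 2.1 witness the two inequalities in (a). For (b), let $f_i:M_i\to N_i^{U_i}$ witness $x_i\le y_i$. Then $\prod f_i$ sends $\lim_\mu x_i$ to $\lim_{\mu\cdot U_i}y_i$, and (a) applies. ∎

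**Lemma 3.2.** *Let $P$ be a finite product of set-generated compact functors, or a finite product of metric ultrafunctors. Its types form a set $\mathrm{Tp}(P)$. This set has a compact Hausdorff topology in which $\le$ is closed and $\mathrm{tp}(\lim_\mu x_i)=\lim_\mu\mathrm{tp}(x_i)$.*

*Proof.* Choose $\kappa$ so that $\mathcal M$ is $\kappa$-accessible and, in the first case, all generators lie over $\kappa$-presentable objects [AR, Chapter 2]. Let $x\in P(M)$. Write $M$ as a $\kappa$-directed colimit of $\kappa$-presentable objects $M_\alpha$, with maps $c_{\alpha\beta}:M_\alpha\to M_\beta$ and $c_\alpha:M_\alpha\to M$.

Let $U$ be an ultrafilter containing all final segments. The maps $(\prod_\beta c_{\alpha\beta})\,\delta_{M_\alpha}$ form a cocone, so they induce $m:M\to\prod_UM_\beta$. Since $(\prod c_\beta)\,m=\delta_M$, we have $x\equiv mx$.

The element $mx$ is a limit of elements of the sets $P(M_\beta)$. In the second case this is surjectivity of $\lim$. In the first case $x=c_\alpha x'$ for some $\alpha$ and $x'$, and $mx=\lim_\beta c_{\alpha\beta}x'$. By Lemma 3.1(a), every type is therefore determined by an ultrafilter on one fixed set, namely the elements over representatives of the $\kappa$-presentable objects. So the types form a set.

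By Lemma 3.1, the type of $\lim_\mu x_i$ depends only on the image of $\mu$ in $\mathrm{Tp}(P)$. By (1), this operation makes $\mathrm{Tp}(P)$ an algebra for the ultrafilter monad. Manes' theorem says that such an operation is the limit operation of a compact Hausdorff topology. The order is closed by Lemma 3.1(b). ∎

A *predicate* on $P$ is a continuous order-reversing function $\mathrm{Tp}(P)\to[0,1]$, which we also regard as a function on elements. It satisfies $p(fx)\le p(x)$ and $p(\lim x_i)=\lim p(x_i)$. Natural transformations that commute with limits induce continuous monotone maps of type spaces.

We use Nachbin's extension theorem [N, Chapter I].

> **(N)** In a compact Hausdorff space with a closed partial order, every continuous order-reversing function from a closed subset to $[0,1]$ extends to such a function on the whole space.

In particular, given a closed upset and a closed set disjoint from it, some predicate is $0$ on the first and $1$ on the second. It follows that $x\le y$ if and only if $p(y)\le p(x)$ for all predicates $p$.

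A subfunctor $P'\subseteq P$ is *closed* if it is closed under limits and $\delta x\in P'$ implies $x\in P'$. Its elements are then exactly those whose types lie in a closed upset of $\mathrm{Tp}(P)$. If $P$ is separated, the diagonal is a closed subfunctor of $P^2$.

## 4. Attaching a neighbourhood

In §§4–5 we assume the hypotheses of Theorem B.

For a set-indexed family of objects $(B_s)_{s\in S}$ and an ultrafilter $\nu$ on $S$, put $B_\nu=\prod_\nu B_s$. Define
$$P_S(M)=\{(\nu,u):\nu\text{ an ultrafilter on }S,\ u:B_\nu\to M\}.$$
For elements $(\nu_i,u_i)\in P_S(M_i)$, $i\in I$, let $\pi:I\times S\to S$ be the projection and put
$$\textstyle\lim_\mu(\nu_i,u_i)=\big(\nu,\ (\prod_\mu u_i)\circ\pi^*\big),\qquad\nu=\pi_*(\mu\cdot\nu_i).$$
Here $\pi^*:B_\nu\to\prod_{\mu\cdot\nu_i}B_s=\prod_\mu B_{\nu_i}$.

This makes $P_S$ a compact functor. Indeed, by functoriality of $\prod$, the two sides of each identity in (1) reduce to the same composite: reindexing along the projection to $S$, followed by the ultraproduct of the given morphisms. Taking $S$ to be a point makes $\mathrm{Hom}(A,-)$ a compact functor.

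**Proposition 4.1.** *Every separated, set-generated compact functor $Q$ is a closed subfunctor of a separated, set-generated compact functor $Q'$ such that each $x\in Q(\prod_\mu M_i)$ equals $\lim_\mu x_i$ for some $x_i\in Q'(M_i)$.*

*Proof.* Apply (A1) to the objects carrying the generators of $Q$. We obtain a set $J$, ultrafamilies $(B_s)_{\nu_j}$ on disjoint sets $S_j$ for $j\in J$, and elements $q_j\in Q(B_{\nu_j})$, such that
$$\textstyle\text{every }x\in Q(\prod_\mu M_i)\text{ has the form }\prod(\varphi,f)\,q_j.\tag{2}$$

Let $S=\coprod_j S_j$. As in [ST], merge the $\nu_j$ into the filter of subsets of $S$ whose trace on every $S_j$ lies in $\nu_j$. The ultrafilters refining this filter are exactly the $\rho\cdot\nu_j$ with $\rho$ an ultrafilter on $J$. The ultrafilter $\rho$ is recovered by projecting to $J$.

Let $Z\subseteq P_S$ be the summand indexed by these ultrafilters. Since $B_{\rho\cdot\nu_j}=\prod_\rho B_{\nu_j}$, we can define a natural transformation
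$$r:Z\to Q,\qquad r(\rho\cdot\nu_j,u)=u\,(\lim\nolimits_\rho q_j).$$

We claim that $Z$ is closed under limits and that $r$ preserves them. Take elements $(\rho_i\cdot\nu_j,u_i)$. Let $\pi':I\times J\to J$ be the projection, and put $\rho=\pi'_*(\mu\cdot\rho_i)$. The limit of these elements is $(\rho\cdot\nu_j,(\prod u_i)\,\pi'^*)$, where $\pi'^*$ reindexes the family $(B_{\nu_j})_j$. Its image under $r$ is
$$\textstyle(\prod u_i)\big(\lim_\mu\lim_{\rho_i}q_j\big)=\lim_\mu u_i\big(\lim_{\rho_i}q_j\big).$$
This proves the claim.

Put $Q'=Q\sqcup(P_S\setminus Z)$. Let $c:Q\sqcup P_S\to Q'$ be $r$ on $Z$ and the identity elsewhere. Define limits in $Q'$ by computing them in $Q\sqcup P_S$ and applying $c$.

Every ultrafilter-indexed family in $Q\sqcup P_S$ lies almost everywhere in one of $Q$, $Z$ and $P_S\setminus Z$. So the claim shows that $c$ commutes with limits. Since $c$ is natural and surjective, the identities (1) pass to $Q'$.

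As a functor, $Q'$ is the coproduct of $Q$ and a set of representables. Hence it is set-generated, it is separated because diagonals are monic, and $Q$ is closed in it.

Finally, let $x$ be as in (2). Let $y_i\in P_S(M_i)$ consist of the principal ultrafilter at $\varphi(i)$ and the morphism $f_i$. Then $\lim_\mu y_i=(\nu_j,\prod(\varphi,f))\in Z$. Therefore $\lim_\mu c(y_i)=\prod(\varphi,f)\,q_j=x$. ∎

## 5. Proof of Theorem B

Fix distinct morphisms $f,g:A\to M_0$. We construct a metric ultrafunctor $F$ with $Ff\ne Fg$.

Start with $Q_0=\mathrm{Hom}(A,-)\sqcup\{*\}$ and iterate Proposition 4.1 to obtain
$$Q_0\subseteq Q_1\subseteq\cdots,\qquad Q=\bigcup_nQ_n.$$
Every element of $Q(\prod M_i)$ is a limit. However, only families contained in a single $Q_n$ have limits. We will find a part of the cone on $Q$ that retains the first property and is uniformly approximated by its pieces at finite levels.

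### 5.1 Gauges

A *gauge* is a family of functions $p:Q(M)^2\to[0,1]$ that is symmetric, vanishes on the diagonal, and restricts to a predicate on each $Q_n^2$. Let $\Delta_n\subseteq\mathrm{Tp}(Q_n^2)$ be the closed upset corresponding to the diagonal.

**Lemma 5.1.** *If $C\subseteq\mathrm{Tp}(Q_n^2)$ is closed and disjoint from $\Delta_n$, some gauge equals $1$ on $C$.*

*Proof.* By (N), there is a predicate on $Q_n^2$ that is $0$ on $\Delta_n$ and $1$ on $C$. Symmetrize it by taking the maximum with its transpose.

Suppose the gauge has been defined on $Q_m^2$. Extend it by $0$ on $\Delta_{m+1}$. Both $\mathrm{Tp}(Q_m^2)$ and $\Delta_{m+1}$ are closed upsets of $\mathrm{Tp}(Q_{m+1}^2)$, so the result is continuous and order-reversing on their union. Extend it by (N), symmetrize, and continue. ∎

### 5.2 Blocks

Order $\mathrm{Tp}(Q_n)\times[0,1]$ by $(a,t)\le(b,s)$ when $a\le b$ and $s\le t$. A *block* is the subfunctor of $Q_n\times[0,1]$ determined by a closed upset of this space, for some $n$.

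A block at level $n$ is also a block at every higher level. Each block is closed under limits and under lowering the height $t$. Finite unions of blocks are blocks. If $K$ is a block and $c\ge0$, then
$$\sigma_cK=\{(x,t):t\ge0,\ (x,t+c)\in K\}$$
is a block contained in $K$.

Write $K\Subset K'$ if $K\subseteq K'$ and every element of every $K(\prod_\mu M_i)$ is a limit of elements of the sets $K'(M_i)$.

For gauges $p,q$, a block $L$, and $\varepsilon>0$, consider two kinds of *conditions* on a subfunctor $K\subseteq Q\times[0,1]$.

* $\mathrm{Unif}(p,q,\varepsilon)$: whenever $(x,0),(y,0),(z,0)\in K(M)$ and $q(x,y)\le\frac12$, we have $|p(x,z)-p(y,z)|<\varepsilon$.
* $\mathrm{Net}(L,q,\varepsilon)$: whenever $(x,t)\in K(\prod_\mu M_i)$ and $t\ge\varepsilon$, there are $(y_i,s_i)\in L(M_i)$ with $q(x,\lim y_i)<\frac12$ and $\lim s_i>t-\varepsilon$.

Each condition passes to smaller $K$ and to increasing unions.

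**Lemma 5.2.** *If a block $K$ satisfies finitely many given conditions, then some block $K'$ with $K\Subset K'$ satisfies them too.*

*Proof.* Let $K$ have level $n$. Let $\mathcal N$ be the set of blocks of level $n+1$ that are neighbourhoods of $K$ in $\mathrm{Tp}(Q_{n+1})\times[0,1]$. This set is closed under finite intersections, and its intersection is $K$ by (N).

Every $H\in\mathcal N$ satisfies $K\Subset H$. Indeed, given $(x,t)\in K(\prod M_i)$, write $x=\lim x_i$ with $x_i\in Q_{n+1}(M_i)$. Then $(\mathrm{tp}\,x_i,t)$ converges to $(\mathrm{tp}\,x,t)$, so almost all $(x_i,t)$ lie in $H$.

It now suffices to show that each single condition holds for some $H\in\mathcal N$. Suppose it fails for every $H$. Let $W$ be an ultrafilter on $\mathcal N$ containing all the sets $\{H:H\subseteq H_0\}$ with $H_0\in\mathcal N$. If we choose an element of each $H$, the $W$-limit of these elements lies in every $H_0$, hence in $K$.

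For $\mathrm{Unif}$, the $W$-limit of counterexamples is therefore a counterexample in $K$, a contradiction.

For $\mathrm{Net}$, choose counterexamples $(x_H,t_H)\in H(\prod_{\mu_H}M_{H,i})$. Their $W$-limit $(x,t)$ lies in $K(\prod_{W\cdot\mu_H}M_{H,i})$, and $t\ge\varepsilon$. The condition for $K$ gives $(y_{H,i},s_{H,i})\in L(M_{H,i})$ with
$$\lim_W q\big(x_H,\lim_{\mu_H}y_{H,i}\big)<\tfrac12,\qquad \lim_W\lim_{\mu_H}s_{H,i}>\lim_Wt_H-\varepsilon.$$
So for $W$-almost all $H$, the pair $(x_H,t_H)$ was not a counterexample. This is again a contradiction. ∎

**Lemma 5.3.** *Let the block $K$ satisfy finitely many given conditions, let $q$ be a gauge, and let $\varepsilon>0$. There is a block $L$ with $K\Subset L$ that satisfies those conditions and also $\mathrm{Net}(L,q,\varepsilon)$.*

*Proof.* Put $\eta=\varepsilon/2$ and choose $N$ with $N\eta>1$. By Lemma 5.2, there are blocks
$$K=K^0\Subset K^1\Subset\dots\Subset K^{N+1}$$
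satisfying the given conditions. Put
$$L=\bigcup_{j=0}^N\sigma_{j\eta}K^{j+1}.$$
Then $K^1\subseteq L\subseteq K^{N+1}$. Hence $K\Subset L$, and $L$ satisfies the given conditions.

Let $(x,t)\in(\sigma_{j\eta}K^{j+1})(\prod M_i)$ with $t\ge\varepsilon$. Then $j<N$, and $(x,t+j\eta)=\lim(y_i,r_i)$ for some $(y_i,r_i)\in K^{j+2}(M_i)$. The numbers $s_i=r_i-(j+1)\eta$ converge to $t-\eta>0$. So almost all $(y_i,s_i)$ lie in $\sigma_{(j+1)\eta}K^{j+2}\subseteq L$. They satisfy $q(x,\lim y_i)=0$ and $\lim s_i>t-\varepsilon$. ∎

### 5.3 The recursion

Put $K_0=Q_0\times[0,1]$. By Lemma 5.1, choose a gauge $p_0$ with $p_0(f,g)=1$.

At stage $k\ge1$ we have gauges $p_0,\dots,p_{k-1}$ and a block $K_{k-1}$, of level $n$ say, that satisfies the finitely many conditions imposed so far. Do the following.

1. Consider the types of triples in $Q_n^3$ with $|p_j(x,z)-p_j(y,z)|\ge2^{-k}$ for some $j<k$. They form a compact set. Its image under $(x,y,z)\mapsto(x,y)$ is closed and misses $\Delta_n$. Choose a gauge $p_k$ equal to $1$ on that image. Then $K_{k-1}$ satisfies $\mathrm{Unif}(p_j,p_k,2^{-k})$ for all $j<k$. Impose these conditions.
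2. By Lemma 5.3, choose a block $K_k$ with $K_{k-1}\Subset K_k$ that satisfies all imposed conditions and also $\mathrm{Net}(K_k,p_k,2^{-k})$. Impose this last condition too.

The union $K=\bigcup_kK_k$ satisfies every imposed condition.

### 5.4 The metric

Let $p=\sum_{k\ge0}2^{-k-1}p_k$, which is again a gauge. Let $X(M)=\{x:(x,0)\in K(M)\}$. For $x,y,z\in X(M)$ and $k\ge0$, the conditions $\mathrm{Unif}$ give
$$p_k(x,y)\le\tfrac12\ \Longrightarrow\ |p(x,z)-p(y,z)|\le2^{1-k},\tag{3}$$
since the terms with $j<k$ and the terms with $j\ge k$ each contribute at most $2^{-k}$.

The premise of (3) holds whenever $p(x,y)\le2^{-k-2}$. It follows that
$$|p(x,z)-p(y,z)|\le16\,p(x,y).$$
Indeed, if $0<p(x,y)\le\frac14$, choose $k$ with $2^{-k-3}<p(x,y)\le2^{-k-2}$. If $p(x,y)=0$, let $k\to\infty$. The remaining case is trivial.

Consequently $d=p^{1/5}$ is a pseudometric on $X(M)$. To check the triangle inequality, assume by symmetry that $a=p(x,y)\le b=p(y,z)$. By concavity,
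$$d(x,z)-d(y,z)\le(b+16a)^{1/5}-b^{1/5}\le(17a)^{1/5}-a^{1/5}\le a^{1/5}.$$

Give $K(M)$ the pseudometric obtained by collapsing height $0$ to a point:
$$D\big((x,s),(y,t)\big)=\min\{1,\ d(x,y)+|s-t|,\ s+t\}.$$
Morphisms do not increase $D$, and $D$ commutes with limits of families contained in a single $K_k$. Let $F(M)$ be the Hausdorff completion of $(K(M),D)$. This defines a functor to complete metric spaces and nonexpanding maps.

**Claim.** *For every $M$, each point of $K(M)$ is within $2^{-k}+2^{(1-k)/5}$ of $K_k(M)$.*

Let $(x,t)\in K(M)$ and $k\ge1$. If $t<2^{-k}$, use the point $(*,0)$. Otherwise apply $\mathrm{Net}(K_k,p_k,2^{-k})$ to the one-point ultrafamily. It gives $(y,s)\in K_k(M)$ with $p_k(x,y)<\frac12$ and $s>t-2^{-k}$. Lowering $s$ if necessary, we may assume $s\le t$. Taking $z=y$ in (3) gives $p(x,y)\le2^{1-k}$. This proves the claim.

Now fix an ultrafamily $(M_i)_\mu$. Let $\mathcal D$ be the set of families $\xi_i\in K(M_i)$ that lie in a single $K_k$, with the pseudometric $\lim_\mu D(\xi_i,\xi_i')$. There are two distance-preserving maps
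$$\textstyle\prod_\mu F(M_i)\ \longleftarrow\ \mathcal D\ \xrightarrow{\ \lim\ }\ F(\prod_\mu M_i),$$
where the left side is the metric ultraproduct. The left map has dense image by the claim. The right map has dense image because $K_k\Subset K_{k+1}$.

Both targets are complete, so we obtain an isometric bijection $\prod_\mu F(M_i)\to F(\prod_\mu M_i)$. The identities (1) hold for families lying in a single $K_k$, and hence for all families by density and continuity. Thus $F$ is a metric ultrafunctor.

The maps $Ff$ and $Fg$ send $(\mathrm{id}_A,1)$ to $(f,1)$ and $(g,1)$. These points are at distance $1$, so $Ff\ne Fg$.

### 5.5 A set of functors suffices

By accessibility, it is enough to separate pairs $f\ne g$ whose domain $A$ lies in a fixed generating set. For each such $A$, the types of pairs in $\mathrm{Hom}(A,-)^2$ form a set.

If $(f,g)\le(f',g')$ and $Ff=Fg$, then $F(\delta f')=F(\delta g')$. Since $F\delta$ is isometric, $Ff'=Fg'$. So whether $F$ separates a pair depends only on the type of the pair, and one functor per type suffices. This proves Theorem B. ∎

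## 6. Categories of models satisfy the axioms

The next two lemmas are continuous versions of standard facts of positive model theory. We fix a signature $\Sigma$.

**Lemma 6.1.** *Let $a$ in $M$ and $b$ in $N$ be possibly infinite tuples with $\phi^N(b)\le\phi^M(a)$ for all positive $\phi$. Then some homomorphism $M\to N^U$ sends $a$ to $\delta b$.*

*Proof.* Take a finite tuple $c$ of distinct elements of $M$, finitely many atomic formulas $\alpha_k(y)$, finitely many equalities $a_l=c_{m(l)}$, and $\varepsilon>0$. The positive formula
$$\inf_y\ \max_{k,l}\big\{0,\ \alpha_k(y)-\alpha_k^M(c),\ d(x_l,y_{m(l)})\big\}$$
vanishes at $a$, hence at $b$. Choose a tuple in $N$ witnessing this to within $\varepsilon$, and view it as a partial map from $M$ to $N$ defined on $c$.

These finite data form a directed set. Let $U$ be an ultrafilter containing its final segments. The partial maps then define the required homomorphism. ∎

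**Lemma 6.2.** *A class $\mathcal C$ of $\Sigma$-structures is the class of models of a coherent continuous theory if and only if it is closed under ultraproducts and contains $N$ whenever there is a pure map $N\to M$ with $M\in\mathcal C$.*

*Proof.* Homomorphisms do not increase positive formulas, and diagonals preserve their values. So pure maps preserve their values. Together with Łoś's theorem, this gives necessity.

Conversely, let $N$ satisfy all coherent axioms that hold in $\mathcal C$. Take a finite tuple $a$ in $N$, positive formulas $\phi_1,\dots,\phi_m$, and $0<\varepsilon\le1$. Put $r_k=\phi_k^N(a)$ and
$$\phi=\max_k\max(0,\phi_k-r_k),\qquad \psi=\min_k\min\big(\varepsilon,\max(0,\phi_k-r_k+\varepsilon)\big).$$
The axiom $\psi\le\phi$ fails at $a$. So it fails at some tuple $b$ in a member of $\mathcal C$. There $\phi(b)<\varepsilon$ and $\psi(b)>0$, which gives $|\phi_k(b)-r_k|<\varepsilon$ for all $k$.

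An ultraproduct over these finite data gives a map $h:N\to M$, with $M\in\mathcal C$, that preserves the values of all positive formulas. Apply Lemma 6.1 to the tuples $(hc)_{c\in N}$ in $M$ and $(c)_{c\in N}$ in $N$. It shows that $h$ is pure. Hence $N\in\mathcal C$. ∎

**Proposition 6.3.** *$\mathrm{Mod}(T)$ satisfies (A1)–(A3).*

*Proof.* **(A1).** Take an infinite $\lambda\ge|\Sigma|$ with $\lambda^{\aleph_0}=\lambda$. Given a $\lambda^+$-directed diagram of models, form the colimit of the underlying sets and give each atomic formula the infimum of its values.

Countably many such infima are attained simultaneously at some stage. So the colimit is a complete metric structure. By induction on formulas, each positive formula takes its eventual value there. The colimit is therefore a model, and it is the colimit in $\mathrm{Mod}(T)$.

Models of cardinality at most $\lambda$ are $\lambda^+$-presentable. By the downward Löwenheim–Skolem theorem, every model is the $\lambda^+$-directed union of its elementary substructures of that size. So $\mathrm{Mod}(T)$ is accessible.

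For the solution set condition, fix $A$ and take $\lambda\ge|A|$ as above. Let $S$ be a set of representatives for the isomorphism classes of pairs $(B_s,b_s)$, where $B_s$ is a model of size at most $\lambda$ and $b_s$ is a partial function from $A$ to $B_s$.

Given $u:A\to\prod_\mu M_i$, choose a representative family for each $u(a)$. This gives partial functions from $A$ to $M_i$. The image of each lies in an elementary substructure of size at most $\lambda$. We obtain $\varphi(i)\in S$ and embeddings $f_i:B_{\varphi(i)}\to M_i$.

With $\nu=\varphi_*\mu$, the map $u$ is $a\mapsto[b_s(a)]_\nu$ followed by the embedding $\prod(\varphi,f)$. The first factor is therefore a homomorphism, and there is only a set of possibilities for it.

**(A2).** The diagonal is an embedding. If the two maps in (A2) agree on $[x_s]$, then $\lim_s\lim_td(x_s,x_t)=0$. So $(x_s)$ is Cauchy along $U$. It converges to some $x$, and $[x_s]=\delta x$.

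**(A3).** Put $v(x)=d(ex,\delta x)$. The zero set $N$ of $v$ is a closed substructure of $M$. Let $h$ be its inclusion.

If $ex=[x_s]$, then $\lim_sd(x,x_s)=v(x)$, and the identity $e^Ue=(\delta_M)^Ue$ says that $\lim_sv(x_s)=0$. So for every $x$ and $\varepsilon>0$ there is $x'$ with $d(x,x')<v(x)+\varepsilon$ and $v(x')<\varepsilon$. Iterating with summable errors and using completeness, we find points of $N$ within $v(x)+\varepsilon$ of $x$, for every $\varepsilon>0$.

Applying this to the $x_s$ shows that $ex\in N^U$. Hence $e=h^Ug$ for a homomorphism $g$, and $gh=\delta_N$. So $h$ is pure, and $N$ is a model by Lemma 6.2. ∎

## 7. Proof of Theorem A

Necessity is Proposition 6.3. Assume (A1)–(A3). Diagonals are monic by (A2), so Theorem B gives a jointly faithful set $\mathcal F$ of metric ultrafunctors.

**The signature.** Let $\Sigma$ have one sort for each member of $\mathcal F$. Give it one symbol for each predicate on each finite product of members of $\mathcal F$, including the empty product.

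Each such predicate has a modulus of uniform continuity independent of the object. Otherwise an ultraproduct of counterexamples would give two tuples at distance $0$ with different values.

We thus obtain a faithful functor $R$ from $\mathcal M$ to $\Sigma$-structures. It preserves ultraproducts coherently, because the sorts do and the predicates commute with limits.

**$R$ is full.** Let $h:RM\to RN$ be a homomorphism. For each finite tuple $a$ in $RM$ we have $p(ha)\le p(a)$ for all predicates $p$. By (N), $a\le ha$. Choose $f_a:M\to N^{U_a}$ with $f_aa=\delta ha$.

Let $W$ be an ultrafilter on the finite subsets of $RM$ containing all final segments. Put $V=W\cdot U_a$ and
$$\textstyle f=(\prod_Wf_a)\,\delta_M:M\to N^V.$$
For every element $x$ of $RM$ we have $fx=\lim_Wf_ax=\delta hx$.

So $\delta_{N^V}f$ and $(\delta_N)^Vf$ agree on all elements, and they are equal by faithfulness. By (A2), $f=\delta_Nf_0$ for some $f_0:M\to N$. Then $Rf_0=h$.

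**The essential image of $R$ is axiomatizable.** It is closed under ultraproducts. By Lemma 6.2, it remains to treat a pure map $h:N_0\to RM$. Let $g:RM\to N_0^U$ satisfy $gh=\delta$, and put $e_0=h^Ug$. Then $e_0h=\delta h$, so
$$e_0^Ue_0=(e_0h)^Ug=(\delta h)^Ug=\delta^Ue_0.$$

The map $h$ is an embedding, since $gh$ is one. Its image is exactly $\{x:e_0x=\delta x\}$. One inclusion is the identity $e_0h=\delta h$. For the other, $\delta x=h^U(gx)$ makes $x$ a limit of points of the image, and the image is complete.

By full faithfulness, $e_0=Re$ for a morphism $e$ satisfying the hypothesis of (A3). Let $(N,h',g')$ split $e$. The previous paragraph applies equally to $Rh'$ and $Rg'$. So $N_0$ and $RN$ are both isomorphic to the substructure $\{x:e_0x=\delta x\}$ of $RM$. Thus $N_0$ lies in the essential image.

Hence $R$ is an equivalence of ultracategories from $\mathcal M$ to some $\mathrm{Mod}(T)$. ∎

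## 8. Consequences

**Corollary 8.1 (full continuous logic).** *An ultracategory is equivalent to the category of models and elementary embeddings of a continuous first-order theory if and only if it satisfies (A1)–(A3) and every morphism is pure.*

*Proof.* Suppose every morphism of $\mathrm{Mod}(T)$ is pure. If all morphisms preserve the values of a formula $\phi$, then no morphism increases $\inf_y\phi$. By purity, all morphisms then preserve its values. By induction on formulas, all morphisms are elementary.

Conversely, given a continuous first-order theory, add a predicate symbol for each formula. Homomorphisms between the expanded models are exactly the elementary embeddings, since both $\phi$ and $1-\phi$ are named. They are pure by Lemma 6.1.

The expanded models are closed under ultraproducts. A pure map into one of them preserves infima of the new predicates, so its domain is again an expanded model by the Tarski–Vaught test. Now apply Lemma 6.2 and Proposition 6.3. ∎

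Recall that a compact ordered space is a *Priestley space* if, whenever $a\not\le b$, some clopen upset contains $a$ but not $b$.

**Corollary 8.2 (the image of Makkai duality).** *An ultracategory is equivalent to the category of models of an ordinary coherent theory if and only if it satisfies (A1)–(A3) and has a jointly faithful set of set-valued ultrafunctors all of whose finite products have Priestley type spaces.*

*Proof.* For two-valued structures, the proofs of Lemmas 6.1 and 6.2 use only ordinary positive existential formulas and ordinary coherent axioms. (Take $\varepsilon=1$ in Lemma 6.2.)

For necessity, use the sorts of the theory. If $a\not\le b$, Lemma 6.1 gives a positive formula that is true at $a$ and false at $b$. It defines a clopen upset.

For sufficiency, repeat §7 with the given functors as discrete sorts and with only the $\{0,1\}$-valued predicates. The Priestley property replaces (N) in the proof of fullness. ∎

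Theorem A also produces axiomatizations where no suitable sorts are evident.

**Corollary 8.3.** *Let $\mathcal C$ be a full reflective subcategory of a locally finitely presentable category $\mathcal K$, and suppose the reflector $c$ has a left adjoint $\ell$. Give $\mathcal C$ the ultraproducts $\operatorname{colim}_{X\in\mu}\prod_{i\in X}M_i$. Then $\mathcal C\simeq\mathrm{Mod}(T)$ for a coherent continuous theory $T$.*

This covers, for example, categories of almost modules.

*Proof.* The category $\mathcal K$ is the category of models of a finite-limit theory, so it satisfies (A1)–(A3). The functor $c$ preserves limits and colimits. So the ultracategory structure, (A2), and the commutation of ultrapowers with equalizers all pass to $\mathcal C$. The last fact gives (A3), with $N$ the equalizer of $e$ and $\delta_M$.

As an endofunctor of $\mathcal K$, the reflector is right adjoint to $\ell c$, hence accessible. So $\mathcal C$ is accessible [AR]. Finally, transposing a solution set for $\ell A$ in $\mathcal K$ gives a solution set for $A$ in $\mathcal C$. ∎

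Hamad [H1, §10] left open whether complete pointed metric spaces admit a continuous first-order axiomatization. Up to equivalence of ultracategories, they do. Take pointed nonexpanding maps and the usual pointed ultraproducts. The proof of Proposition 6.3 applies, with closed subspaces containing the base point in place of elementary substructures. Theorem A then supplies the theory.
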